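# Maxwell compactness for continuous boundaries, and the sharp Hölder threshold for Weyl's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $H_0(\operatorname{curl})\cap H(\operatorname{div})$ embeds compactly into $L^2$ on every bounded domain with continuous boundary, with no condition on the modulus of continuity. The result holds for forms of every degree in every dimension. We then determine when the eigenfrequencies of a Hölder cavity in $\mathbb R^3$ obey Weyl's law. They do for every Hölder exponent $\alpha>2/3$, with arbitrary measurable uniformly positive and bounded coefficients, and they need not for $\alpha=2/3$. In vacuum the remainder is $O(\lambda^{2/\alpha})$, and this order is attained for every $\alpha<1$. We also treat quasiballs, and we characterise well-posedness of the degenerate eddy current problem for continuous boundaries.

## 1. Introduction

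### 1.1 Previous results

Pauly, Picard, Trostorff and Waurick [1] develop the eddy current problem under minimal boundary regularity. They must assume that curl has closed range, and they note that this had only been obtained from compactness of the embedding
$$H_0(\operatorname{curl};\Omega)\cap H(\operatorname{div};\Omega)\hookrightarrow L^2(\Omega)^3 .$$
This *Maxwell compactness property* is the analogue of Rellich's theorem. It underlies the Fredholm, Hodge and spectral theory of Maxwell's equations.

Rellich's theorem holds on every bounded domain with continuous boundary. Maxwell compactness has been known for:

- certain piecewise smooth domains (Weck [2]);
- Lipschitz domains (Weber [3]) and weak Lipschitz domains (Picard [4]; see [5] for mixed boundary conditions and [6] for a 2026 account);
- Hölder domains in $\mathbb R^3$ with exponent greater than $1/2$ (Witsch [7]);
- further special classes of non-Lipschitz domains (Picard, Weck and Witsch [8]).

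The asymptotic law for cavity eigenfrequencies goes back to Weyl [9]. Safarov [10] obtained the remainder $O(\lambda^2)$ for smooth boundaries. After work of Birman and Solomyak, the law was proved for Lipschitz domains with non-smooth coefficients by Alekseev, Birman and Filonov [11, 12], and in all dimensions by Filonov [13]. Veniaminov [14] estimated the remainder in Lipschitz domains. For the scalar Neumann Laplacian, Netrusov and Safarov [15] found the sharp results on Hölder domains.

### 1.2 Setting

Let $n\ge2$, and let $\Lambda=\bigoplus_k\Lambda^k$ be the complex exterior algebra of $\mathbb R^n$. On an open set, $d$ denotes the exterior derivative with maximal domain
$$\operatorname{dom}d=\{u\in L^2:du\in L^2\},$$
and $d_k$ is its restriction to $k$-forms. Let $\delta=-\sum_i\iota_{e_i}\partial_i$, and let $\delta_0$ be the closure of $\delta$ from $C_c^\infty$.

A *weight* is a measurable field $a(x)=\bigoplus_k a_k(x)$ of Hermitian matrices that is bounded and uniformly positive. We use the inner product $\langle u,v\rangle=\int(au,v)$, so that $d^*=a^{-1}\delta_0a$. As for any Hilbert complex,
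$$D=d+d^*,\qquad \operatorname{dom}D=\operatorname{dom}d\cap\operatorname{dom}d^*,$$
is self-adjoint, and $\|Du\|^2=\|du\|^2+\|d^*u\|^2$. A bounded real Lipschitz function $\chi$ preserves $\operatorname{dom}d$, and by duality $\operatorname{dom}d^*$. The commutator is a multiplication operator satisfying
$$|[D,\chi]u|\le C|\nabla\chi|\,|u|. \tag{1}$$

Let $N_k(\lambda)$ be the number of eigenvalues of $d_k^*d_k$ in $(0,\lambda^2]$. Let $n_k(x,\xi)$ be the number of singular values in $(0,1]$ of
$$\xi\wedge{}:(\Lambda^k,a_k(x))\to(\Lambda^{k+1},a_{k+1}(x)).$$
*Weyl's law* is the statement that, for $0\le k\le n-1$,
$$\lim_{\lambda\to\infty}\lambda^{-n}N_k(\lambda)=W_k:=(2\pi)^{-n}\int_\Omega\int_{\mathbb R^n}n_k(x,\xi)\,d\xi\,dx .$$
For $a=1$ we have $W_k=c_k|\Omega|$, where $c_k=\binom{n-1}{k}(2\pi)^{-n}|B_1|$.

To recover Maxwell's equations, take $n=3$, $a_0=a_3=1$, $a_1=\mu$ and $a_2=\varepsilon^{-1}$. The parts of $\operatorname{dom}D$ of degrees 1 and 2 are then
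$$\{H\in H(\operatorname{curl}):\mu H\in H_0(\operatorname{div})\},\qquad \{\varepsilon E\in H(\operatorname{div}):E\in H_0(\operatorname{curl})\},$$
and $N_1$ counts the eigenfrequencies of the perfectly conducting cavity.

For $f:\mathbb R^{n-1}\to\mathbb R$, put $G_f=\{(x',x_n):x_n<f(x')\}$.

**Definition.** A bounded open set $\Omega$ is a *weak $C^0$ domain* if each boundary point has a bounded open neighbourhood $U$ with a bi-Lipschitz map $\Psi$ onto an open set $U'$ such that
$$\Psi(U\cap\Omega)=U'\cap G_f$$
for some uniformly continuous $f$. It is a *weak $C^{0,\alpha}$ domain* if the functions $f$ can be chosen $\alpha$-Hölder.

Taking $\Psi$ to be rigid motions gives the usual domains with continuous or Hölder boundary. Taking $f=0$ gives the weak Lipschitz domains.

### 1.3 Results

**Theorem 1 (compactness).** On every weak $C^0$ domain and for every weight, the embedding $\operatorname{dom}D\hookrightarrow L^2$ is compact. Each $d_k$ has closed range. The dimension of the space of $k$-forms in $\ker D$ is the $k$-th Betti number of $\Omega$.

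**Theorem 2 (sharp Weyl law).**

(a) Weyl's law holds for every weight on a weak $C^0$ domain whose graph functions have modulus of continuity $o(r^{1-1/n})$.

(b) On a weak $C^{0,\alpha}$ domain with $0<\alpha<1$ and $a=1$,
$$N_k(\lambda)=c_k|\Omega|\lambda^n+O(\lambda^{(n-1)/\alpha}).$$
For $\alpha=1$ the remainder is $O(\lambda^{n-1}\log\lambda)$.

(c) For each $0<\alpha<1$ there are $c>0$ and a bounded domain with $C^{0,\alpha}$ boundary in the usual sense such that, for $a=1$, all $0\le k\le n-2$ and all large $\lambda$,
$$N_k(\lambda)\ge c_k|\Omega|\lambda^n+c\lambda^{(n-1)/\alpha}.$$
In particular, Weyl's law can fail for $\alpha=1-1/n$.

For a vacuum cavity in $\mathbb R^3$, part (b) reads $N_1(\lambda)=|\Omega|\lambda^3/(3\pi^2)+O(\lambda^{2/\alpha})$.

The method also reaches fractal boundaries that are not graphs. A *quasiball* is the image of a ball under a quasiconformal homeomorphism of $\mathbb R^n$.

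**Theorem 3.** On every quasiball and for every weight, $\operatorname{dom}D\hookrightarrow L^2$ is compact and Weyl's law holds.

Theorem 4, in Section 9, gives a necessary and sufficient condition for well-posedness of the eddy current problem of [1].

To our knowledge, the Maxwell and higher-degree statements of Theorem 1 were known only in special classes such as those above, and those of Theorem 2 are new for non-Lipschitz boundaries. The scalar cases are not new: for $k=0$ and $a=1$, Theorem 2 recovers results of [15]. We do not treat mixed boundary conditions, and we do not claim that our class contains every domain in [8].

### 1.4 Method

We construct a Hilbert–Schmidt operator $T$ with $1-T=dK+Kd$ and $\|K\|\le Ch$. On a subgraph, $T$ first smooths at the scale $\min(h,\text{distance to the boundary})$ and then averages downward translations of length about $h$. Neither step differentiates the boundary or extends a form across it. The Hilbert–Schmidt norm of $T$ has exactly the order needed for the sharp Weyl law.

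The ingredients are Cartan's homotopy formula and de Rham's regularisation [16]. Averaged homotopy operators on Lipschitz domains appear in [17]. Section 6 uses the classical Fourier Tauberian method of Levitan and Hörmander. The example in Section 7 adapts the multiscale graphs of [15].

Throughout, $\rho(x)$ is the distance from $x$ to the complement of the open set under consideration. Smooth forms are dense in $\operatorname{dom}d$ on any open set, by the Meyers–Serrin argument. Since $d$ is closed, a homotopy identity with bounded operators therefore only needs to be checked on smooth forms.

## 2. The basic estimate

Let $\Gamma:(0,1]\to[0,\infty)$. We say that a bounded open set $\Omega$ has **property $(P_\Gamma)$** if, for each weight and all small $h>0$, there is a bounded operator $\mathcal T_h$ from $L^2(\Omega;\Lambda)$ to a Hilbert space such that
$$\|u\|\le\|\mathcal T_hu\|+Ch\|Du\|\qquad(u\in\operatorname{dom}D), \tag{2}$$
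$$\|\mathcal T_h\chi\|_{HS}^2\le Ch^{-n}\int_\Omega\chi^2+C\Gamma(h)\qquad(0\le\chi\le1\text{ measurable}). \tag{3}$$
Here $C$ is independent of $h$, $u$ and $\chi$.

**Lemma 2.1.** Let $T,K$ be bounded operators such that $K$ preserves $\operatorname{dom}d$ and $1-T=dK+Kd$ on $\operatorname{dom}d$. Then
$$\|v\|\le\|Tv\|+\sqrt2\,\|K\|\,\|Dv\|\qquad(v\in\operatorname{dom}D).$$

*Proof.* Apply Cauchy–Schwarz to $\|v\|^2=\langle Tv,v\rangle+\langle Kv,d^*v\rangle+\langle Kdv,v\rangle$. ∎

**Lemma 2.2.** Let $O\subsetneq\mathbb R^n$ be open, $h>0$, and $r=\min(h,\rho)$. There are operators $S,L$ with $\|S\|\le C$, $\|L\|\le Ch$ and $1-S=dL+Ld$ on $\operatorname{dom}d$. The operator $S$ has an integral kernel satisfying
$$|S(x,z)|\le Cr(z)^{-n}\mathbf 1_{\{|x-z|\le r(z)/3\}}. \tag{4}$$

*Proof.* Take a regularised distance $\tilde\rho$, that is, a smooth function on $O$ comparable to $\rho$ with bounded gradient [18, Ch. VI]. For small $c>0$, the function $\tilde r=ch\tilde\rho/(h+\tilde\rho)$ satisfies $c'r\le\tilde r\le r/4$. Extended by zero, it is $\frac14$-Lipschitz.

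For $|y|\le1$ and $0\le t\le1$, the map $\phi_{t,y}(x)=x+t\tilde r(x)y$ is a smooth injection of $O$ into itself. Its derivative is bounded and its Jacobian is at least $3/4$. Hence the pullbacks $\phi_{t,y}^*$ are uniformly bounded on $L^2$. Put
$$Su=\frac1{|B_1|}\int_{B_1}\phi_{1,y}^*u\,dy,\qquad Lu=-\frac1{|B_1|}\int_{B_1}\int_0^1\tilde r\,\phi_{t,y}^*(\iota_yu)\,dt\,dy .$$
The norm bounds follow, and the identity is Cartan's formula.

The kernel of $S$ is bounded by $C\tilde r(x)^{-n}$ and supported where $|x-z|\le r(x)/4$. There $\frac34r(x)\le r(z)\le\frac54r(x)$, which gives (4). ∎

Now let $G=G_f$ with $f$ uniformly continuous. Define
$$\operatorname{dep}(z)=f(z')-z_n,\qquad \vartheta(t)=\inf\{\rho(z):\operatorname{dep}(z)\ge t\}.$$
The function $\vartheta$ is nondecreasing, and it is positive for $t>0$ by uniform continuity.

**Lemma 2.3.** On $G$ there are bounded operators $T_h,K_h$ with $\|K_h\|\le Ch$ and $1-T_h=dK_h+K_hd$ on $\operatorname{dom}d$, such that
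$$\int_G|T_h(x,z)|^2dx\le Ch^{-n}+Ch^{-1}\vartheta\big(\max(h,\operatorname{dep}z)\big)^{1-n}. \tag{5}$$

*Proof.* For $t\ge0$, the translation $x\mapsto x-te_n$ maps $G$ into itself. Put
$$Vu(x)=\frac1h\int_h^{2h}u(x-te_n)\,dt,\qquad Mu(x)=\frac1h\int_h^{2h}\!\!\int_0^t\iota_{e_n}u(x-se_n)\,ds\,dt .$$
Then $\|V\|\le C$, $\|M\|\le Ch$, and $V$ commutes with $d$. Since $\partial_n=d\iota_{e_n}+\iota_{e_n}d$, we have $1-V=dM+Md$. Thus $T_h=VS$ and $K_h=M+VL$ satisfy the homotopy identity.

By (4),
$$|T_h(x,z)|\le Ch^{-1}r(z)^{-n}\,\big|\{t\in[h,2h]:|x-te_n-z|\le r(z)/3\}\big| .$$
The set on the right has length at most $r(z)$, so $\sup_x|T_h(x,z)|\le Ch^{-1}r(z)^{1-n}$. Fubini's theorem gives $\int|T_h(x,z)|\,dx\le C$. Hence
$$\int_G|T_h(x,z)|^2dx\le Ch^{-1}r(z)^{1-n}.$$

If $T_h(\cdot,z)\ne0$, some point of depth at least $h$ lies within $\rho(z)/3$ of $z$. Then $\vartheta(h)\le\frac43\rho(z)$. Also $\vartheta(\operatorname{dep}z)\le\rho(z)$ by definition. These two bounds give (5). ∎

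Cover the closure of a weak $C^0$ domain by finitely many charts $(U_i,\Psi_i,f_i)$, $1\le i\le N$. To cover the interior, we include the chart with $U=\Omega$, $\Psi=\mathrm{id}$ and $f$ a large constant. Choose $\zeta_i\in C_c^\infty(U_i;[0,1])$ with $\sum\zeta_i=1$ on $\overline\Omega$. From now on, $\vartheta$ is the minimum of the functions $\vartheta$ of these charts.

**Proposition 2.4.** A weak $C^0$ domain has property $(P_\Gamma)$ with
$$\Gamma(h)=\frac1h\int_0^1\vartheta(\max(h,t))^{1-n}dt<\infty. \tag{6}$$

*Proof.* Fix a chart and omit its index. The operator $J=(\Psi^{-1})^*$ is an isomorphism of $L^2$ forms that commutes with $d$, as for any bi-Lipschitz map [4]. Give $U'\cap G$ the weight that makes $J$ isometric, and give the rest of $G$ the weight 1.

For $u\in\operatorname{dom}D$, extend $v=J(\zeta u)$ by zero to $G$. Since $\operatorname{supp}\zeta$ is compact in $U$, we have $v\in\operatorname{dom}d$ and $\|dv\|=\|d(\zeta u)\|$. Choose $\tilde\zeta\in C_c^\infty(U;[0,1])$ equal to 1 near $\operatorname{supp}\zeta$. For $w\in\operatorname{dom}d$ on $G$,
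$$\langle dw,v\rangle_G=\langle d(\tilde\zeta\,\Psi^*w),\zeta u\rangle_\Omega=\langle\tilde\zeta\,\Psi^*w,d^*(\zeta u)\rangle_\Omega .$$
Thus $v\in\operatorname{dom}d^*$ and $\|d^*v\|\le\|d^*(\zeta u)\|$.

Apply Lemmas 2.1 and 2.3 in each chart, use (1), and sum:
$$\|u\|\le\sum_i\|T_{i,h}J_i\zeta_iu\|+Ch(\|Du\|+\|u\|).$$
For small $h$ this gives (2) with $\mathcal T_h=2\sqrt N\,(T_{i,h}J_i\zeta_i)_{i\le N}$.

To obtain (3), multiply (5) by $((\zeta_i\chi)\circ\Psi_i^{-1})^2$ and integrate over the bounded set $U_i'\cap G_{f_i}$. In the second term use the coordinates $(z',\operatorname{dep}z)$. Depths greater than 1 contribute at most $C\Gamma(h)$, since $\vartheta$ is monotone. ∎

## 3. Proof of Theorem 1

**Compactness.** This follows from $(P_\Gamma)$ alone. By (3), $\mathcal T_h$ is compact. If $u_j\rightharpoonup0$ in $\operatorname{dom}D$, then (2) gives
$$\limsup_j\|u_j\|\le Ch\sup_j\|Du_j\|$$
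for every small $h$. Hence $u_j\to0$ in $L^2$.

**Closed range.** By compactness, $\|u\|\le C\|Du\|$ for $u\in\operatorname{dom}D$ orthogonal to $\ker D$. If $u\in\operatorname{dom}d$ is orthogonal to $\ker d$, then $d^*u=0$ and $u\perp\ker D$. So $\|u\|\le C\|du\|$, and $d$ has closed range.

**Cohomology.** It follows that $\ker D\cong\ker d/\operatorname{ran}d$ in each degree. The complex
$$\mathcal C=\{u\in L^2_{\rm loc}(\Omega):du\in L^2_{\rm loc}(\Omega)\}$$
is a fine resolution of the constant sheaf, so it computes the cohomology of $\Omega$. We show that the inclusion $\operatorname{dom}d\subset\mathcal C$ induces an isomorphism in cohomology.

In each chart choose $0\le\beta\in C_c^\infty(U')$, positive on $\Psi(\operatorname{supp}\zeta)$, with $|\nabla\beta|\le\frac12$. For $0\le t\le1$, the map $\phi_t(x)=x-t\beta(x)e_n$ is a diffeomorphism of $\mathbb R^n$. It preserves $U'$ and maps $G$ into $G$. Let $\Phi_i=\Psi^{-1}\phi_1\Psi$, extended by the identity outside $U$.

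By Cartan's formula, $\Phi_i^*$ is chain homotopic to the identity on both $\operatorname{dom}d$ and $\mathcal C$. The homotopy operator is
$$u\mapsto\Psi^*\int_0^1\beta\,\phi_t^*(\iota_{e_n}Ju)\,dt .$$
Thus $\Phi=\Phi_1\circ\dots\circ\Phi_N$ satisfies $1-\Phi^*=dK+Kd$, with $K$ preserving both complexes.

Each $\Phi_i$ either fixes a given boundary point or moves it into $\Omega$, and every boundary point is moved by some $\Phi_i$. Hence $\Phi(\overline\Omega)$ is a compact subset of $\Omega$, and $\Phi^*\mathcal C\subset\operatorname{dom}d$.

A closed $u\in\mathcal C$ is cohomologous to $\Phi^*u$, which proves surjectivity. If $u\in\operatorname{dom}d$ equals $dw$ with $w\in\mathcal C$, then $u=d(\Phi^*w+Ku)$, which proves injectivity. ∎

## 4. Spectral mass near the boundary

Assume $(P_\Gamma)$. Choose an orthonormal basis with $Du_j=\omega_ju_j$, and put
$$e(x,\lambda)=\sum_{|\omega_j|\le\lambda}(a(x)u_j(x),u_j(x)).$$

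**Lemma 4.1.** There is $\kappa>0$ such that, for large $\lambda$,
$$\int_\Omega\exp(-2\lambda\rho)\,e(x,\lambda)\,dx\le C\lambda^n\int_\Omega\exp(-2\lambda\rho)\,dx+C\Gamma(\kappa/\lambda). \tag{7}$$

*Proof.* Let $\chi=\exp(-\lambda\rho)$, so that $|\nabla\chi|\le\lambda\chi$. For $|\omega_j|\le\lambda$, (1) gives $\|D(\chi u_j)\|\le C\lambda\|\chi u_j\|$. Take $h=\kappa/\lambda$ with $\kappa$ small. Then (2) yields $\|\chi u_j\|\le2\|\mathcal T_h\chi u_j\|$. Square, sum over $j$, and apply (3). ∎

We now evaluate the right side of (7) on a weak $C^{0,\alpha}$ domain. Put $\gamma=(n-1)/\alpha$.

In a model domain, $\rho(z)\le1$ implies $\operatorname{dep}z\le C\rho(z)^\alpha$. Hence $\vartheta(t)\ge ct^{1/\alpha}$ for $t\le1$. Moreover, for small $s$, a point of $\Omega\cap\operatorname{supp}\zeta_i$ within $s$ of $\partial\Omega$ is mapped by $\Psi_i$ to a point of depth at most $Cs^\alpha$. Therefore, for small $s$ and $h$,
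$$|\{x\in\Omega:\rho<s\}|\le Cs^\alpha,\qquad \Gamma(h)\le\begin{cases}Ch^{-\gamma},&\gamma>1,\\ Ch^{-1}\log(1/h),&\gamma=1.\end{cases} \tag{8}$$

Under the hypothesis of Theorem 2(a), the same argument gives $\vartheta(t)^{1-n}=o(t^{-n})$. By (6), $\Gamma(h)=o(h^{-n})$.

## 5. Weyl's law with measurable coefficients

Theorem 2(a) is now a consequence of the following proposition.

**Proposition 5.1.** If $\Omega$ has property $(P_\Gamma)$ with $\Gamma(h)=o(h^{-n})$, then Weyl's law holds for every weight.

We treat the interior by rescaling at Lebesgue points of the weight. Fix real functions $\varphi\in C_c(\mathbb R)$ and $\psi\in C_c^\infty(B_1)$ with $\int\psi^2=1$. Let $\Pi_k$ be the projection onto degree $k$, and let $s_l$ denote the $l$-th singular value.

**Lemma 5.2.**

(i) On any open set $O\supset B_1$, we have $s_l(\psi\varphi(D))\le C/l$. The constant depends only on $n$, $\psi$, $\varphi$ and the bounds for the weight.

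(ii) Let $O_j\supset B_{R_j}$ with $R_j\to\infty$. Let $a^{(j)}$ be weights on $O_j$ with common bounds, converging in $L^1_{\rm loc}$ to a constant weight $a^{(\infty)}$. Let $D_j$ and $D_\infty$ be the corresponding operators on $O_j$ and $\mathbb R^n$. Then
$$\|\psi\Pi_k\varphi(D_j)\|_{HS}\to\|\psi\Pi_k\varphi(D_\infty)\|_{HS}.$$

*Proof.* (i) Let $X$ consist of the elements of $\operatorname{dom}D$ supported in $\operatorname{supp}\psi$, with the graph norm. As in Proposition 2.4, extend them by zero from $B_1$ to the half-space $\{x_n<3\}$. There (5) gives $\|T_h\mathbf 1_{B_1}\|_{HS}^2\le Ch^{-n}$ for $h\le1$.

Consequently $\|T_hv\|\le\frac12\|v\|$ on a subspace of $X$ of codimension at most $Ch^{-n}$. On that subspace, Lemma 2.1 gives $\|v\|\le Ch\|Dv\|$. So the embedding $X\hookrightarrow L^2$ has $s_l\le Cl^{-1/n}$.

Let $E$ be the spectral projection of $D$ for a bounded interval containing $\operatorname{supp}\varphi$. Choose $\tilde\psi\in C_c^\infty(B_1)$ equal to 1 near $\operatorname{supp}\psi$. Then
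$$\psi E=\psi(\tilde\psi E),\qquad D\psi E=\psi(\tilde\psi E)(DE)+[D,\psi](\tilde\psi E).$$
Factor $\psi E$ through $X$. The singular value inequalities for sums and products give
$$s_{3l}(\psi E)\le Cl^{-1/n}s_l(\tilde\psi E).$$
Iterating $n$ times with nested cutoffs proves (i).

(ii) Extend all forms by zero to $\mathbb R^n$. We first prove the following claim.

> If $u_j\in\operatorname{dom}D_j$, $u_j\rightharpoonup u$ in $L^2$, and $D_ju_j$ is bounded, then $u\in\operatorname{dom}D_\infty$, $D_ju_j\rightharpoonup D_\infty u$, and $u_j\to u$ in $L^2_{\rm loc}$.

The forms $du_j$ and $\delta(a^{(j)}u_j)$ are bounded in $L^2(O_j)$, and $a^{(j)}u_j\rightharpoonup a^{(\infty)}u$. Passing to distributional limits gives the first two assertions, since $\delta_0$ has maximal domain on $\mathbb R^n$.

For the third assertion we use the div–curl lemma of Murat and Tartar, in its version for forms [19]. It states that if $v_j,w_j\rightharpoonup0$ in $L^2_{\rm loc}$, with $dv_j$ and $\delta w_j$ bounded in $L^2_{\rm loc}$, then $(w_j,v_j)\to0$ in distributions. Take $v_j=u_j-u$ and $w_j=a^{(j)}u_j-a^{(\infty)}u$. Since $w_j-a^{(j)}v_j\to0$ strongly in $L^2_{\rm loc}$, we obtain $(a^{(j)}v_j,v_j)\to0$ in distributions. This proves the claim.

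Now consider the functions $F\in C_0(\mathbb R)$ such that $F(D_j)g_j\rightharpoonup F(D_\infty)g$ whenever $g_j\rightharpoonup g$. They form a closed algebra, which by the claim contains $(t\pm i)^{-1}$. By Stone–Weierstrass it contains $\varphi$. The forms $\varphi(D_j)g_j$ are bounded in graph norm, so by the claim they converge strongly in $L^2_{\rm loc}$.

Transport $\psi\Pi_k\varphi(D_j)$ to an operator $A_j$ on unweighted $L^2(\mathbb R^n)$ by the isometry $u\mapsto(a^{(j)})^{1/2}u$. We have shown that $A_jg_j\to A_\infty g$ strongly whenever $g_j\rightharpoonup g$. Since $A_\infty$ is compact, it follows that $\|A_j-A_\infty\|\to0$. Each singular value therefore converges, and (i) allows dominated convergence in $\sum_ls_l(A_j)^2$. ∎

*Proof of Proposition 5.1.* Let $\operatorname{supp}\varphi\subset[-R,R]$. For $x\in\mathbb R^n$ put
$$F_\lambda(x)=\|\psi(\lambda(\cdot-x))\,\Pi_k\varphi(D/\lambda)\|_{HS}^2 .$$
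By Fubini's theorem,
$$\int_{\mathbb R^n}F_\lambda\,dx=\lambda^{-n}\operatorname{tr}\big(\Pi_k\varphi(D/\lambda)^2\big).$$

The points with $\rho(x)<1/\lambda$, including those outside $\Omega$, contribute at most
$$C\lambda^{-n}\int_{\Omega\cap\{\rho<2/\lambda\}}e(z,R\lambda)\,dz .$$
This tends to zero by (7), applied with $R\lambda$ in place of $\lambda$.

At any other point $x$, the substitution $z=x+y/\lambda$ turns $D/\lambda$ into the operator $D$ on $\lambda(\Omega-x)\supset B_1$ with weight $a(x+y/\lambda)$. By Lemma 5.2(i), $F_\lambda(x)\le C$. At Lebesgue points of $a$, Lemma 5.2(ii) and Plancherel's theorem give
$$F_\lambda(x)\to(2\pi)^{-n}\int_{\mathbb R^n}\operatorname{tr}\big(\Pi_k\varphi(D(x,\xi))^2\big)\,d\xi .$$
Here $D(x,\xi)=i\xi\wedge{}+(i\xi\wedge)^*$, with the adjoint taken with respect to $a(x)$. By dominated convergence we may integrate this limit over $\Omega$.

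For $\xi\ne0$ the complex $(\Lambda,\xi\wedge)$ is exact. Hence $D(x,\xi)^2$ has $n_{k-1}+n_k$ eigenvalues in $[0,1]$ in degree $k$. Approximate $\mathbf 1_{[-1,1]}$ from above and below by even functions $\varphi^2$, and use homogeneity in $\xi$. Since $\ker D$ is finite-dimensional, we obtain
$$\lambda^{-n}\big(N_{k-1}(\lambda)+N_k(\lambda)\big)\to W_{k-1}+W_k,$$
where terms with index $-1$ are zero. Induction on $k$ completes the proof. ∎

## 6. The remainder: proof of Theorem 2(b)

Let $a=1$. Let $v_j$ be an orthonormal eigenbasis of $d_k^*d_k$ on $(\ker d_k)^\perp$, with eigenvalues $\nu_j^2$, $\nu_j>0$. Put
$$e_k(x,\lambda)=\sum_{\nu_j\le\lambda}|v_j(x)|^2 .$$
Then $e_k\le e$ and $\int_\Omega e_k\,dx=N_k(\lambda)$.

**Lemma 6.1.** If $\lambda\rho(x)\ge1$, then $|e_k(x,\lambda)-c_k\lambda^n|\le C\lambda^{n-1}/\rho(x)$.

*Proof.* By scaling, assume $\rho(x)=1$. Let $\varphi$ be an even Schwartz function with $\operatorname{supp}\hat\varphi\subset(-1,1)$.

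Let $g$ be a smooth form supported sufficiently near $x$. On $\mathbb R^n$ we have $(d+\delta)^2=-\Delta$, so the solution of $\partial_tu=i(d+\delta)u$ with $u(0)=g$ propagates at speed 1. For all times in an interval containing $\operatorname{supp}\hat\varphi$ and $0$, it is compactly supported in $\Omega$. By uniqueness it equals $e^{itD}g$ there. Hence $\varphi(D)g=\varphi(\sqrt{-\Delta})g$.

Apply this to $g$ and to $\delta dg$, and compare the traces of the kernels at $(x,x)$:
$$\sum_j\varphi(\omega_j)|u_j(x)|^2=\frac{2^n}{(2\pi)^n}\int_{\mathbb R^n}\varphi(|\xi|)\,d\xi, \tag{9}$$
$$\sum_j\nu_j^2\varphi(\nu_j)|v_j(x)|^2=nc_k\int_0^\infty\tau^{n+1}\varphi(\tau)\,d\tau. \tag{10}$$
The kernels are continuous, because interior elliptic estimates bound $e(\cdot,\lambda)$ polynomially in $\lambda$, locally uniformly.

Fix such a function $\varphi_0\ge0$ that is positive on $[-1,1]$ and has integral 1. Then (9) gives $e_k(x,1)\le C$.

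Let $m$ be the even measure on $\mathbb R$ with mass $\frac12\nu_j^2|v_j(x)|^2$ at each of $\pm\nu_j$, and let $m_0=\frac12nc_k|\tau|^{n+1}d\tau$. Applying (10) to symmetrised translates of $\varphi_0$ gives $m*\varphi_0=m_0*\varphi_0$. In particular,
$$m([\tau-1,\tau+1])\le C(1+|\tau|)^{n+1}.$$
The two measures give the same integral to $\mathbf 1_{[-\lambda,\lambda]}*\varphi_0$. This function differs from $\mathbf 1_{[-\lambda,\lambda]}$ by at most $C(1+||\tau|-\lambda|)^{-n-3}$. Therefore
$$M(\lambda):=m([-\lambda,\lambda])=\frac{nc_k}{n+2}\lambda^{n+2}+O(\lambda^{n+1})\qquad(\lambda\ge1).$$
Integrating by parts in
$$e_k(x,\lambda)=e_k(x,1)+\int_{(1,\lambda]}\tau^{-2}\,dM(\tau)$$
gives $e_k(x,\lambda)=c_k\lambda^n+O(\lambda^{n-1})$, since $n\ge2$. ∎

Integrate the lemma over $\{\rho\ge1/\lambda\}$ and use the volume bound in (8). For $\alpha<1$ this gives
$$N_k(\lambda)-c_k|\Omega|\lambda^n=\int_{\Omega\cap\{\rho<1/\lambda\}}e_k(x,\lambda)\,dx+O(\lambda^{n-\alpha}). \tag{11}$$
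By (7) and (8), the integral is $O(\lambda^{n-\alpha}+\lambda^\gamma)$. Since $n-\alpha<\gamma$ for $0<\alpha<1$, the remainder is $O(\lambda^\gamma)$.

For $\alpha=1$, the same computation bounds both terms on the right of (11) by $O(\lambda^{n-1}\log\lambda)$. ∎

## 7. Sharpness: proof of Theorem 2(c)

We cover part of the boundary, at every scale, with thin ridges whose cross-sections have nontrivial cohomology. For Maxwell's equations these ridges are coaxial cables. Each supports a mode whose frequency depends on its length but not on its width.

**The cross-section.** For $0\le k\le n-2$, write points of $\mathbb R^{n-1}$ as $(\xi,z)$ with $\xi\in\mathbb R^{k+1}$. On $P_k=\{1<|\xi|<2,\ |z|<1\}$, the $k$-form
$$\theta_k=|\xi|^{-k-1}\iota_\xi(d\xi_1\wedge\dots\wedge d\xi_{k+1})$$
is closed and coclosed. Let $\eta_k$ be $\theta_k$ multiplied by a nonzero, nonnegative function in $C_c^\infty(P_k)$ depending only on $(|\xi|,z)$. The contractions of $\theta_k$ with $\xi$ and with the $z$-directions vanish, so $\delta\eta_k=0$. Also $\int(\theta_k,\eta_k)>0$.

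Dilate and translate the sets $P_k$ so that they have disjoint closures inside $Q=(0,1)^{n-1}$. Choose $b\in C_c^\infty(\bigcup_kP_k;[0,1])$ equal to 1 on every $\operatorname{supp}\eta_k$. Cutting off $\theta_k$ away from $\operatorname{supp}b$, we may assume that it lies in $C_c^\infty(Q)$ and is closed near $\operatorname{supp}b$.

**The domain.** Extend $b$ periodically. For a large integer $A$, put
$$f(x')=\sum_{j\ge1}A^{-j\alpha}b(A^jx')\quad\text{on }Q,\qquad f=0\quad\text{outside }Q.$$
The series vanishes on $\partial Q$, and $\sum_jA^{-j\alpha}\min(1,CA^jr)\le C'r^\alpha$. So $f$ is $\alpha$-Hölder.

Take a bounded smooth domain $\Omega_0\subset\{x_n<0\}$ whose boundary contains a neighbourhood of $\overline Q\times\{0\}$ in the hyperplane $x_n=0$. Then
$$\Omega=\Omega_0\cup\{x'\in Q,\ 0\le x_n<f(x')\}$$
has $C^{0,\alpha}$ boundary.

Fix $j$, and put $\ell=A^{-j}$ and $h=\ell^\alpha$. Divide $Q$ into $\ell^{1-n}=h^{-\gamma}$ cubes $q$ of side $\ell$, each with rescaled coordinate $y\in Q$. On $q$, the terms of $f$ with index less than $j$ oscillate by at most $Ch/(A^{1-\alpha}-1)$. Those with index greater than $j$ sum to at most $h/(A^\alpha-1)$. We can therefore fix $A$ so large that, for suitable constants $t_q\ge0$,
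$$|f(x')-t_q-hb(y)|\le h/8\qquad(x'\in q). \tag{12}$$

**Test forms.** Put $s=(x_n-t_q)/h$, and fix a nonzero real function $g\in C_c^\infty(\frac14,\frac34)$. Over $q$ define
$$u_q=g'(s)\,\theta_k(y),\qquad w_q=g'(s)\,\eta_k(y),$$
where $y$ is substituted in the coefficients only. Set both forms to zero elsewhere.

By (12), points of $\Omega$ over $q$ with $s>\frac14$ satisfy $b(y)>\frac18$. Hence, in $\Omega$,
$$du_q=h^{-1}g''(s)\,dx_n\wedge\theta_k(y).$$
Also by (12), the form $g(s)\,dx_n\wedge\eta_k(y)$ is compactly supported in $\Omega$. Since
$$w_q=-h\,\delta\big(g(s)\,dx_n\wedge\eta_k(y)\big),$$
we have $w_q\perp\ker d_k$. Points over $\partial q$ with $s\ge\frac14$ lie outside $\Omega$, so $\rho\le\ell$ on $\operatorname{supp}w_q$.

After normalising both forms,
$$\|w_q\|=1,\quad \langle u_q,w_q\rangle=1,\quad \|u_q\|\le C_0,\quad \|du_q\|\le C_0/h,$$
with $C_0$ independent of $j$, $q$ and $k$.

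**Counting.** Let $E$ and $E'$ be the spectral projections of $d_k^*d_k$ for $(0,\lambda^2]$ and $(\lambda^2,\infty)$. Since $w_q=Ew_q+E'w_q$,
$$1\le\|u_q\|\,\|Ew_q\|+\|E'u_q\|\le C_0\|Ew_q\|+\frac{C_0}{\lambda h}.$$
Given a large $\lambda$, choose $j$ so that $2C_0\le\lambda h<2C_0A^\alpha$. Then $\|Ew_q\|\ge1/(2C_0)$. Moreover $\ell=h^{1/\alpha}<1/\lambda$, because $\alpha<1$.

The forms $w_q$ are thus orthonormal and supported in $\{\rho<1/\lambda\}$. Consequently
$$\int_{\Omega\cap\{\rho<1/\lambda\}}e_k\,dx=\|E\mathbf 1_{\{\rho<1/\lambda\}}\|_{HS}^2\ge\sum_q\|Ew_q\|^2\ge c\lambda^\gamma .$$
Insert this in (11) and use $n-\alpha<\gamma$. ∎

## 8. Quasiballs: proof of Theorem 3

By Section 3 and Proposition 5.1, it suffices to establish $(P_\Gamma)$ with $\Gamma=0$.

**Lemma 8.1.** Suppose $F:\Omega\times(0,t_0)\to\Omega$ is smooth and satisfies
$$|\nabla_{x,t}F|\le C,\qquad |F(x,t)-x|\le Ct,\qquad \rho(F(x,t))\ge ct. \tag{13}$$
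Then $\Omega$ has property $(P_\Gamma)$ with $\Gamma=0$.

*Proof.* For $y\in B_1$, the map $F_y(x,t)=F(x,t)+cty/2$ takes values in $\Omega$. Let $T_tu$ and $R_tu$ be the averages over $y$ of $F_y(\cdot,t)^*u$ and of $(\iota_{\partial_t}F_y^*u)(\cdot,t)$, respectively. Both operators have kernels bounded by $Ct^{-n}\mathbf 1_{\{|x-z|\le Ct\}}$. Thus
$$\|R_t\|\le C,\qquad \|T_h\chi\|_{HS}^2\le Ch^{-n}\int\chi^2 .$$

For smooth $u\in\operatorname{dom}d$, Cartan's formula gives
$$T_hu-T_su=d\int_s^hR_tu\,dt+\int_s^hR_t\,du\,dt .$$
As $s\to0$, the maps $F_y(\cdot,s)$ converge uniformly to the identity with bounded derivatives. By weak continuity of minors, $T_su\to u$ in distributions. Lemma 2.1 now applies with $K=-\int_0^hR_t\,dt$. ∎

Let $\Omega=\Theta(B_1)$ with $\Theta$ quasiconformal on $\mathbb R^n$. We construct $F$.

For $x\in\mathbb R^n$ and $t>0$, put
$$\xi=\Theta^{-1}(x),\qquad s(x,t)=\max_{|z-x|=t}|\Theta^{-1}(z)-\xi| .$$
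The normalised maps $y\mapsto(\Theta(\xi+sy)-x)/t$ are uniformly quasiconformal. Each fixes 0 and sends some unit vector to a unit vector. By quasisymmetry, these maps and their inverses are uniformly bounded and equicontinuous on every ball [20, Chs. 10–11]. In particular, $s(x_1,t_1)$ is comparable to $s(x,t)$ when $|x_1-x|+|t_1-t|\le t/2$.

For $0<\epsilon\le\frac12$, let $M_\epsilon g(x,t)$ be the average of $g$ over $\{|x_1-x|+|t_1-t|\le\epsilon t\}$ against a fixed smooth mollifier, rescaled to that set. Then $M_\epsilon g$ is smooth. Its gradient is at most $C_\epsilon/t$ times the oscillation of $g$ on that set. Hence $\tilde s=M_{1/2}s$ is comparable to $s$, and $|\nabla\tilde s|\le Cs/t$.

Define $F_0(x,t)=\Theta((1-\tilde s)\xi)$. For $x\in\Omega$ and small $t$, the properties of the normalised maps give three bounds.

1. Uniform boundedness gives $|F_0-x|\le Ct$.
2. The ball of radius $\tilde s$ about $(1-\tilde s)\xi$ lies in $B_1$. Equicontinuity of the inverses then gives $\rho(F_0)\ge2ct$ for some $c>0$.
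3. Moving $(x,t)$ by at most $\epsilon t$ changes $(1-\tilde s)\xi$ by $o(1)s$, uniformly as $\epsilon\to0$. For a fixed small $\epsilon$, it therefore changes $F_0$ by at most $ct$.

Thus $F=M_\epsilon F_0$ satisfies (13), which proves Theorem 3. ∎

## 9. The eddy current problem

Let $\Omega\subset\mathbb R^3$ be a weak $C^0$ domain. Let the conductor $\Omega_c$ be an open set with continuous boundary in the usual sense and with $\overline{\Omega_c}\subset\Omega$.

Let $\mu$ and $\sigma$ be bounded, self-adjoint and strictly positive on $L^2(\Omega)^3$ and $L^2(\Omega_c)^3$, respectively, and extend $\sigma$ by zero. Write $\operatorname{curl}_0$ for curl with domain $H_0(\operatorname{curl})$. As in [1], set
$$A=\operatorname{curl}\mu^{-1}\operatorname{curl}_0,\qquad \mathcal H=(\ker\sigma\cap\ker\operatorname{curl}_0)^\perp .$$

**Theorem 4.** Fix $\nu\ge1$. The following are equivalent.

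(i) The closure of $\partial_t\sigma+A$ has a bounded inverse on $L^2(\mathbb R,e^{-2\nu t}dt;\mathcal H)$.

(ii) $\|u\|\le C(\|u\|_{L^2(\Omega_c)}+\|\operatorname{curl}u\|)$ for all $u\in\mathcal H\cap H_0(\operatorname{curl})$.

(iii) Every function in $H^1(\Omega_c)$ extends to a function in $H_0^1(\Omega)$.

Thus, for continuous boundaries, the extension hypothesis of [1] is necessary and sufficient. Neither closed range of curl nor connectedness of $\partial\Omega$ has to be assumed.

*Proof.* **(ii)⇒(i).** This is the argument of [1, §3]. For $\operatorname{Re}z=\nu$, both $z\sigma+A$ and its adjoint have uniformly positive real part on $\mathcal H$. The Fourier–Laplace transform gives (i).

**(i)⇒(ii).** If (ii) fails, then 0 belongs to the spectrum of the nonnegative operator $\sigma+A$ on $\mathcal H$. Choose unit vectors with $(\sigma+A)u_j\to0$. Pairing with $u_j$ gives $\sigma u_j\to0$, and hence $Au_j\to0$. For a fixed nonzero $g\in C_c^\infty(\mathbb R)$, the functions $g(t)u_j$ contradict (i).

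**(ii)⇔(iii).** Condition (ii) says that the closed operator $u\mapsto(u|_{\Omega_c},\operatorname{curl}_0u)$ has closed range. We claim that this holds exactly when
$$X=\{u|_{\Omega_c}:u\in\ker\operatorname{curl}_0\}$$
is closed in $L^2(\Omega_c)^3$.

If the range is closed, so is its intersection with $L^2(\Omega_c)^3\times\{0\}$, which is $X\times\{0\}$. Conversely, suppose $X$ is closed and the images of a sequence $u_j$ converge. By Theorem 1, $\operatorname{curl}_0$ has closed range, so the components of $u_j$ orthogonal to $\ker\operatorname{curl}_0$ converge in graph norm. The restrictions of the remaining components then converge in $X$. The limit of the images therefore lies in the range.

Again by Theorem 1, $\nabla H_0^1(\Omega)$ has finite codimension in $\ker\operatorname{curl}_0$. Hence $Y=(\nabla H^1_0(\Omega))|_{\Omega_c}$ has finite codimension in $X$. If $Y$ is closed, so is $X$. If $X$ is closed, so is $Y$, because the range of a bounded operator between Banach spaces is closed whenever it has finite codimension.

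Since $\Omega_c$ has continuous boundary, $\nabla H^1(\Omega_c)$ is closed, and restrictions of functions in $C_c^\infty(\Omega)$ are dense in $H^1(\Omega_c)$. Thus $Y$ is closed exactly when $Y=\nabla H^1(\Omega_c)$. This says that every function in $H^1(\Omega_c)$ extends up to a locally constant function. Locally constant functions always extend, because $\Omega_c$ has finitely many components with disjoint closures. So the condition is equivalent to (iii). ∎

## References

1. D. Pauly, R. Picard, S. Trostorff, M. Waurick, *On a class of degenerate abstract parabolic problems and applications to some eddy current models*, J. Funct. Anal. 280 (2021); arXiv preprint 2018.
2. N. Weck, *Maxwell's boundary value problem on Riemannian manifolds with nonsmooth boundaries*, J. Math. Anal. Appl. 46 (1974), 410–437.
3. C. Weber, *A local compactness theorem for Maxwell's equations*, Math. Methods Appl. Sci. 2 (1980), 12–25.
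4. R. Picard, *An elementary proof for a compact imbedding result in generalized electromagnetic theory*, Math. Z. 187 (1984), 151–164.
5. S. Bauer, D. Pauly, M. Schomburg, *The Maxwell compactness property in bounded weak Lipschitz domains with mixed boundary conditions*, SIAM J. Math. Anal. 48 (2016), 2912–2943.
6. Y.-S. Lim, T. Sprekeler, M. Waurick, *Revisiting Picard's proof of the Picard–Weber–Weck selection theorem*, arXiv:2608.31054 (2026).
7. K. J. Witsch, *A remark on a compactness result in electromagnetic theory*, Math. Methods Appl. Sci. 16 (1993), 123–129.
8. R. Picard, N. Weck, K. J. Witsch, *Time-harmonic Maxwell equations in the exterior of perfectly conducting, irregular obstacles*, Analysis 21 (2001), 231–263.
9. H. Weyl, *Über das Spektrum der Hohlraumstrahlung*, J. Reine Angew. Math. 141 (1912), 163–181.
10. Yu. G. Safarov, *The asymptotic of spectrum of the Maxwell's operator*, Zap. Nauchn. Sem. LOMI 127 (1983), 169–180.
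11. M. Sh. Birman, N. D. Filonov, *Weyl asymptotics of the spectrum of the Maxwell operator with non-smooth coefficients in Lipschitz domains*, in: Nonlinear Equations and Spectral Theory, Amer. Math. Soc., 2007.
12. A. B. Alekseev, M. Sh. Birman, N. D. Filonov, *Spectrum asymptotics for one "nonsmooth" variational problem with solvable constraint*, St. Petersburg Math. J. 18 (2007), 681–697.
13. N. Filonov, *Weyl asymptotics for the spectrum of the Maxwell operator in Lipschitz domains of arbitrary dimension*, St. Petersburg Math. J. 25 (2014), 117–149.
14. N. A. Veniaminov, *Estimate for the remainder in the Weyl asymptotics of the spectrum of the Maxwell operator in Lipschitz domains*, J. Math. Sci. (2010).
15. Yu. Netrusov, Yu. Safarov, *Weyl asymptotic formula for the Laplacian on domains with rough boundaries*, Comm. Math. Phys. 253 (2005), 481–509.
16. G. de Rham, *Differentiable Manifolds*, Springer, 1984.
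17. M. Costabel, A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010), 297–320.
18. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
19. J. W. Robbin, R. C. Rogers, B. Temple, *On weak continuity and the Hodge decomposition*, Trans. Amer. Math. Soc. 303 (1987), 609–618.
20. J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.
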